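\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\GSL}{\mathsf{GSL}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\emp}{\mathsf{emp}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hid}{hid}
\newcommand{\wand}{\mathbin{-\!\!\ast}}
\newcommand{\sept}{\mathbin{-\!\!\circledast}}
\newcommand{\bigsep}{\mathop{\text{\Large$\ast$}}}
\newcommand{\pfun}{\rightharpoonup}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bound}{2^{2^{O(n^2\log n)}}}

\title{A Short Proof that Guarded Separation Logic\\ Is Decidable in Doubly Exponential Time}
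\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matheja, Pagel and Zuleger proved that satisfiability of guarded separation logic, over inductive definitions of bounded treewidth, is decidable in time $\bound$. We give a short, self-contained proof of this theorem. We view the unfolding of a predicate as a labelled spanning tree of the heap and record only the labels at a small set of ports. The resulting tables compose by agreement on shared ports and by projection. Every model splits uniquely into a few connected chunks, and all connectives, including negation and the magic wand, can be evaluated directly on sets of chunk tables. The same bound follows for entailment.
\end{abstract}

\section{Introduction}

Separation logic~\cite{IO01,Rey02} describes program memory with the separating conjunction $*$, which splits a heap, and the magic wand $\wand$, which extends it. Unbounded data structures are specified by a system of inductive definitions (SID). For arbitrary SIDs, entailment is undecidable even between symbolic heaps~\cite{AGHKO14}. Iosif, Rogalewicz and \v{S}im\'a\v{c}ek~\cite{IRS13} recovered decidability under three conditions, called progress, connectivity and establishment. Echenim, Iosif and Peltier~\cite{EIP20} showed that the problem is then \textsc{2ExpTime}-hard.

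\paragraph{Guarded separation logic.}
The matching upper bound is due to Matheja, Pagel and Zuleger~\cite{MPZ23}, whose article builds on~\cite{KMZ19,KZ20}. They prove it for a richer logic, $\GSL$, which has conjunction, disjunction and guarded forms of negation, magic wand and septraction. Their main theorem states that satisfiability of a $\GSL$ formula $\phi$ over an SID $\Phi$ is decidable in time $\bound$, where $n=|\Phi|+|\phi|$.

Their proof abstracts a heap by a set of formulas, obtained by projecting forests of partial unfoldings. These formulas contain magic wands and two nonstandard quantifiers, and they are composed by re-scoping and modus ponens. A separate argument shows that a factorization of an abstraction is induced by a splitting of the heap. We know of no other proof for $\GSL$. Two later proofs of the upper bound for entailment use profiles of core formulas~\cite{EIP21} and a sequent calculus with partially unfolded atoms~\cite{EP22}. They are more general in other directions, but cover neither nested negation nor the magic wand.

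\paragraph{Contributions.}
We reprove the main theorem of~\cite{MPZ23} in full, with the same time bound. Three choices make the proof short.
\begin{itemize}
\item \emph{Labels replace formulas.} We label heap locations with ground predicate calls and parent pointers. Two labellings combine when they agree on shared ports. Symmetry under renaming does the work of the quantifiers.
\item \emph{Heaps are split before they are abstracted.} We abstract a model by the set of types of its connected chunks. Splitting a heap then means partitioning this set, so types never have to be decomposed.
\item \emph{There is no fixed point over the rules.} We compute the types of all chunks of small width, by closing the types of single cells under two operations. The rules are consulted only for single cells.
\end{itemize}

Several ingredients are borrowed. Reading an unfolding as a spanning tree goes back to~\cite{IRS13}. Gluing and hiding are the standard operations on graphs of bounded treewidth~\cite{Cou90}, and storing an infinite table by its orbits is the method of nominal automata~\cite{BKL14}. Chunks come from the work of Pagel and Zuleger on lists~\cite{PZ21}; see also~\cite{DRVZ24}. From~\cite{MPZ23} we take the plan of a finite compositional abstraction and the argument for Lemma~\ref{lem:establishment}. Our traces carry information similar to their roots, holes and guarded existentials. The upper bound is proved from the definitions and relies on none of these works.

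\paragraph{Organization of the article.}
Sections~\ref{sec:notation} and~\ref{sec:logic} fix the notation and the logic. Section~\ref{sec:chunks} splits models into chunks. Section~\ref{sec:types} defines types and shows that they determine satisfaction. Section~\ref{sec:algorithm} computes them and derives the main theorem.

\section{Notation}\label{sec:notation}

We write $f\colon A\pfun B$ for a partial function, $f|_X$ for its restriction to $X$, and $f_1\uplus f_2$ for the union of two partial functions with disjoint domains. The \emph{values} are $\Val=\mathbb Z$ and the \emph{locations} are $\Loc=\mathbb N_{>0}$. For any object $o$, the set of values occurring in it is $\val(o)$.

For finite $X\subseteq\Val$, an \emph{$X$-renaming} is a permutation of $\Val$ that fixes every element of $X$ and maps $\Loc$ onto $\Loc$. It acts on an object by replacing all values in it. A location is \emph{fresh} if it occurs in none of the objects under discussion.

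\section{Guarded Separation Logic with Inductive Definitions}\label{sec:logic}

\subsection{Syntax and Semantics}

We use the definitions of~\cite{MPZ23}. A term is a variable or a value. The atoms are $\emp$, $u=v$, $u\neq v$, $u\mapsto\vec w$ and $p(\vec w)$, where $u,v$ are terms, $\vec w$ is a nonempty sequence of terms and $p$ is a predicate. The formulas of $\GSL$ are
\[
\phi ::= \text{atom}\mid \phi*\phi\mid\phi\wedge\phi\mid\phi\vee\phi\mid\phi\wedge\neg\phi\mid\phi\wedge(\phi\wand\phi)\mid\phi\wedge(\phi\sept\phi).
\]
An SID $\Phi$ is a finite set of rules $p(\vec x)\Leftarrow\exists\vec y.\,\beta$. Here $\beta$ is a $*$-conjunction of atoms whose variables are among the distinct variables $\vec x,\vec y$.

A \emph{heap} is a finite partial function $h\colon\Loc\pfun\Val^+$. We view it as a set of \emph{cells} $\ell\mapsto\vec w$ and say that it \emph{allocates} $\dom(h)$. Heaps are \emph{disjoint} if their domains are. Satisfaction of ground (variable-free) formulas is classical for $\wedge,\vee,\neg$, and otherwise as follows:
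\[
\begin{array}{l@{\quad\text{iff}\quad}l}
h\models\emp & h=\emptyset,\\
h\models u=v\ \ (u\neq v) & h=\emptyset\text{ and $u,v$ are equal (different)},\\
h\models u\mapsto\vec w & h=\{u\mapsto\vec w\},\\
h\models p(\vec v) & h\models\beta[\vec v/\vec x,\vec w/\vec y]\text{ for some rule $p(\vec x)\Leftarrow\exists\vec y.\,\beta$ and values $\vec w$},\\
h\models\psi*\theta & h=h_1\uplus h_2\text{ for some $h_1\models\psi$ and $h_2\models\theta$},\\
h\models\psi\wand\theta & h\uplus h_0\models\theta\text{ for all $h_0\models\psi$ disjoint from $h$},\\
h\models\psi\sept\theta & h\uplus h_0\models\theta\text{ for some $h_0\models\psi$ disjoint from $h$}.
\end{array}
\]
A \emph{stack} $s$ assigns values to variables, and $(s,h)\models\phi$ means that $h$ satisfies the result of substituting $s$ into $\phi$. Satisfiability and entailment refer to such pairs $(s,h)$.

\subsection{The Bounded Treewidth Fragment}

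Throughout, each predicate has a designated \emph{root} parameter, and each rule $p(\vec x)\Leftarrow\exists\vec y.\,\beta$ meets three conditions.
\begin{description}
\item[Progress.] $\beta$ contains exactly one points-to atom, and its left-hand side is the root parameter of $p$.
\item[Connectivity.] The root argument of every predicate atom in $\beta$ occurs on the right-hand side of that points-to atom.
\item[Establishment.] If $(s,h)\models\beta$, then $s(\vec y)\subseteq\dom(h)\cup s(\vec x)\cup\{0\}$.
\end{description}
Progress makes the semantics of predicates well founded.

\subsection{Global Assumptions}\label{sec:assumptions}

Fix $\Phi$ and $\phi\in\GSL$, and let $n=|\Phi|+|\phi|$ be their total number of symbols. We may assume that there is at least one predicate and that $\phi$ contains no points-to atom. Indeed, each such atom can be replaced by a new predicate with the single rule $p(x,\vec z)\Leftarrow x\mapsto\vec z$, which changes $n$ by a constant factor.

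Let $C$ consist of $0$ and the values occurring in $\Phi$ or $\phi$. Every $C$-renaming $\pi$ fixes the rules, so $h\models\psi$ iff $\pi h\models\pi\psi$. It therefore suffices to consider stacks with values in $C$, $n$ further locations and $n$ further non-locations. There are $2^{O(n\log n)}$ such stacks on the variables of $\phi$.

We fix one of them and substitute it into $\phi$, which is ground from now on. Put
\[
S=C\cup\val(\phi),\qquad k=|S|+n=O(n).
\]
Values in $S$ are \emph{named}, and all others are \emph{unnamed}.

\section{Derivations and Their Chunks}\label{sec:chunks}

\subsection{Derivations}

A \emph{call} is a ground predicate atom, and its \emph{root} is its root argument. An \emph{instance}
\[
c\Leftarrow \ell\mapsto\vec w*c_1*\dots*c_m
\]
is obtained from a rule by assigning values to all its variables so that its equalities and disequalities hold, and then deleting these atoms and $\emp$. The order of the $c_i$ is immaterial. The \emph{head} $c$ has root $\ell$ by progress, and the root of each $c_i$ occurs in $\vec w$ by connectivity.

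A \emph{derivation} of a call $c$ is a finite tree of instances such that the head at the root is $c$, the calls $c_1,\dots,c_m$ at each node are the heads of its $m$ children, and the addresses $\ell$ are pairwise distinct locations. We identify each node with its address. The cells of a derivation form a heap, and $h\models c$ holds iff $c$ has a derivation with heap $h$.

The next lemma is our only use of establishment.

\begin{lemma}[Establishment]\label{lem:establishment}
Consider a derivation of $c$ with heap $h$, where $\val(c)\subseteq S$. For a node $t$ with head $c_t$, let $h_t$ be the heap of the subtree at $t$, and let $X_t=S\cup\val(c_t)$. Then
\begin{enumerate}
\item[(a)] $\val(h_t)\subseteq\dom(h_t)\cup X_t$, and
\item[(b)] no location in $\dom(h_t)\setminus X_t$ occurs in $h\setminus h_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each value in the instance at $t$ is in $C$, is the value of a parameter, or is the value of an existential variable. By establishment, it lies in $\dom(h_t)\cup X_t$. This covers the cell at $t$ and the sets $X_{t'}$ of its children $t'$. Induction on the subtree covers the other cells.

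(b) Let $\ell\in\dom(h_t)\setminus X_t$. Replace $\ell$ by a fresh location throughout the subtree at $t$, and nowhere else. Since $c_t$ is unchanged, we obtain another derivation of $c$. Its heap contains $h\setminus h_t$ and does not allocate the unnamed location $\ell$. By (a), applied at the root of the new derivation, $\ell$ does not occur in this heap.
\end{proof}

\subsection{Blocks and Chunks}

An \emph{open heap} is a heap $g$ together with a set $\hid(g)\subseteq\dom(g)\setminus S$ of \emph{hidden} locations. Let $V(g)=S\cup\val(g)$. The elements of $V(g)\setminus\hid(g)$ are the \emph{ports} of $g$. If $X$ is the set of ports, a \emph{copy} of $g$ is its image under an $X$-renaming. We use two operations.
\begin{description}
\item[Gluing.] Open heaps $g_1,g_2$ are \emph{compatible} if they are disjoint and no hidden location of either occurs in the other. Then $g_1\uplus g_2$ has the hidden locations of both, and hence the ports of both.
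\item[Hiding.] If $x$ is an unnamed port allocated by $g$, then $\nu x.g$ is $g$ with $x$ added to the hidden locations.
\end{description}

\begin{definition}[Blocks and chunks]
The \emph{blocks} are the open heaps generated by the following steps, where every result must have at most $k$ ports:
\begin{enumerate}
\item[(B1)] take a single cell $\ell\mapsto\vec w$ with $|\vec w|\le n$, with nothing hidden;
\item[(B2)] glue two compatible blocks that share an unnamed port;
\item[(B3)] hide an unnamed allocated port of a block.
\end{enumerate}
A \emph{chunk} is a block whose set of ports is $S$ and which allocates a named location. A heap is \emph{tame} if it is a disjoint union of zero or more chunks.
\end{definition}

\begin{lemma}[Uniqueness of chunks]\label{lem:unique}
Disjoint chunks are compatible, and a tame heap has exactly one decomposition into chunks.
\end{lemma}
\begin{proof}
The hidden locations of a chunk are exactly its unnamed values. These are all allocated, so disjoint chunks share no unnamed value and are compatible. Call two cells adjacent if some unnamed value occurs in both. By induction on (B1)--(B3), every block is connected. Hence the chunks in any decomposition of a heap are its connected components.
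\end{proof}

\begin{lemma}[Models are tame]\label{lem:tame}
If $\psi\in\GSL$ is a subformula of $\phi$ and $h\models\psi$, then $h$ is tame.
\end{lemma}
\begin{proof}
We use induction on $\psi$. The empty heap is tame, and so is a disjoint union of tame heaps. A model of a disjunction satisfies a disjunct. A model of a conjunction satisfies the left conjunct, which in the guarded cases is the guard. Only calls remain.

Take a derivation with heap $h$, with the notation of Lemma~\ref{lem:establishment}. Call an open heap $g\subseteq h$ \emph{sealed} if none of its hidden locations occurs in $h\setminus g$. Disjoint sealed open heaps are compatible, and their gluing is sealed. We show, from the leaves upwards, that
\begin{center}
$h_t$ is a disjoint union of sealed blocks whose ports lie in $X_t$.
\end{center}
Start with the cell at $t$ and the blocks obtained for the children of $t$. All their ports are named or are values of variables of the rule used at $t$, so there are at most $k$ ports in total. As long as two of the blocks share an unnamed port, glue them.

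Now let $x\notin X_t$ be a port of one of the resulting blocks $g$. It is not a port of another block. It is not hidden in another block either, because $x$ occurs in $g$ and the blocks are sealed. So $x$ occurs in no other block. By Lemma~\ref{lem:establishment}(a) it is allocated in $h_t$, hence in $g$. By Lemma~\ref{lem:establishment}(b) it does not occur in $h\setminus h_t$. Thus $\nu x.g$ is a sealed block. Hiding all such ports proves the claim.

At the root, $X_t=S$, so every block has exactly the ports $S$. In any of these blocks, choose a node $\ell$ of least depth. If $\ell$ is the root, it is named. Otherwise, by connectivity, $\ell$ occurs in the cell of its parent, which lies outside the block. Then $\ell$ is not hidden, so again it is named. Every block is therefore a chunk.
\end{proof}

\section{The Type Abstraction}\label{sec:types}

\subsection{Runs, Traces and Types}

A run describes the part of a derivation that lies inside an open heap.

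\begin{definition}[Run]
A \emph{run} on an open heap $g$ is a pair $(\lambda,f)$. The labelling $\lambda$ assigns to each $v\in V(g)$ a call with root $v$, and $f\colon V(g)\pfun\dom(g)$ is the parent function. We require:
\begin{enumerate}
\item[(R1)] for each cell $\ell\mapsto\vec w$ of $g$, the following is an instance:
\[
\lambda(\ell)\Leftarrow\ell\mapsto\vec w*\bigsep_{v\,:\,f(v)=\ell}\lambda(v);
\]
\item[(R2)] from every hidden location, iterating $f$ leads to a port.
\end{enumerate}
For a port $x\in\dom(f)$, let $\hat f(x)$ be the first port in the sequence $f(x),f(f(x)),\dots$
\end{definition}

By (R1) and connectivity,
\begin{equation}\label{eq:local}
\text{every $v\in\dom(f)$ occurs in the cell at $f(v)$.}
\end{equation}
We will keep only the labels of the ports and the function $\hat f$, together with one more piece of information. It is needed because the label of a port may mention a hidden location.

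\begin{example}
Take the rules $q(x,y)\Leftarrow x\mapsto y*r(y)$ and $r(y)\Leftarrow y\mapsto0$, and the heaps $\{1\mapsto3,\,3\mapsto0\}$ and $\{2\mapsto4,\,4\mapsto0\}$ with $3$ and $4$ hidden. A copy of the first satisfies $q(1,5)$, and a copy of the second satisfies $q(2,5)$. These two copies cannot be glued, since both allocate $5$.
\end{example}

\begin{definition}[Trace and type]
A \emph{trace over} a finite set $X$ is a triple $(\mu,u,H)$, where $\mu$ assigns to each $x\in X$ a call with root $x$, $u\colon X\pfun X$, and $H\subseteq\val(\mu)\setminus X$. It is a \emph{trace of} the run $(\lambda,f)$ on an open heap $g$ with ports $X$ if
\[
\mu=\lambda|_X,\qquad u=\hat f,\qquad \hid(g)\cap\val(\mu)\subseteq H.
\]
The \emph{type} of $g$ is $(X,A,T)$, where $A=X\cap\dom(g)$ and $T$ is the set of all traces of runs on copies of $g$.
\end{definition}

An $X$-renaming maps instances to instances, and hence runs to runs. So $T$ is the closure under $X$-renamings of the set of traces of runs on $g$ itself. Copies have the same type.

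\begin{lemma}[Calls]\label{lem:calls}
Let $g$ have type $(S,A,T)$, and let $c$ be a call with root $r$ and $\val(c)\subseteq S$. Then $g\models c$ iff $T$ contains a trace $(\mu,u,H)$ such that $\mu(r)=c$ and $u$ is the parent function of a tree with node set $A$ and root $r$.
\end{lemma}
\begin{proof}
Given a derivation, let $f$ be its parent function. Label each node by its head, and the other elements of $V(g)$ by arbitrary calls with the right root. This is a run, since the root $r$ is a port. The function $\hat f$ is the parent function of the tree on $A$ obtained by skipping the hidden nodes.

Conversely, let a run $(\lambda,f)$ on a copy $g'$ have such a trace. By (R2) and the condition on $u$, the domain of $f$ is $\dom(g')\setminus\{r\}$, and iterating $f$ leads from every location of $\dom(g')$ to $r$. So $f$ is the parent function of a tree on $\dom(g')$. By (R1), this tree is a derivation of $c$. Thus $g'\models c$, and since $S$-renamings fix $c$, also $g\models c$.
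\end{proof}

\subsection{Operations on Types}

\begin{lemma}[Gluing]\label{lem:glue}
Let $g_1,g_2$ be compatible, with types $\tau_i=(X_i,A_i,T_i)$, and let $X=X_1\cup X_2$. Then $g_1\uplus g_2$ has the type $\tau_1\oplus\tau_2:=(X,A_1\cup A_2,T)$, where $T$ consists of the traces $(\mu,u,H)$ over $X$ for which there are $(\mu|_{X_i},u_i,H_i)\in T_i$, $i=1,2$, with
\[
u=u_1\uplus u_2,\qquad H_1\cap H_2=\emptyset,\qquad H_1\cup H_2\subseteq H.
\]
\end{lemma}
\begin{proof}
Let $(\mu,u,H)$ be a trace of a run $(\lambda,f)$ on a copy of $g_1\uplus g_2$. This copy is the gluing of copies $g_i'$ of $g_i$. Let $\lambda_i=\lambda|_{V(g_i')}$, and let $f_i$ be the restriction of $f$ to those $v$ with $f(v)\in\dom(g_i')$. By~\eqref{eq:local}, these $v$ lie in $V(g_i')$. A hidden location of $g_i'$ occurs only in cells of $g_i'$, so by~\eqref{eq:local} its parent lies in $g_i'$. Hence an $f$-path from such a location follows $f_i$ until it reaches a port. It follows that $(\lambda_i,f_i)$ is a run on $g_i'$ and that $\hat f=\hat f_1\uplus\hat f_2$. The sets $H_i=\hid(g_i')\cap\val(\mu|_{X_i})$ are disjoint subsets of $H$, so $(\mu,u,H)\in T$.

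Conversely, let $(\mu,u,H)\in T$, and take runs $(\lambda_i,f_i)$ on copies $g_i'$ of $g_i$ with traces $(\mu|_{X_i},u_i,H_i)$. In $g_i'$ and in its run, replace each hidden location that does not occur in $\mu|_{X_i}$ by a fresh location, a different one each time. This preserves both traces. Every hidden location of $g_i'$ is now fresh or in $H_i$. Since $H_1$ and $H_2$ are disjoint from each other and from $X$, so are $\hid(g_1')$ and $\hid(g_2')$. Hence $g_1',g_2'$ are compatible and $g_1'\uplus g_2'$ is a copy of $g_1\uplus g_2$.

The sets $V(g_1')$ and $V(g_2')$ meet only in $X_1\cap X_2$, where both labellings agree with $\mu$. The domains $\dom(f_i)=\hid(g_i')\cup\dom(u_i)$ are disjoint. So we can form $(\lambda_1\cup\lambda_2,\,f_1\uplus f_2)$. Each cell keeps its label and its children, and each hidden location keeps its path to a port. This is therefore a run. Its hidden locations that occur in $\mu$ lie in $H_1\cup H_2$, so $(\mu,u,H)$ is one of its traces.
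\end{proof}

For hiding, let $(\mu,u,H)$ be a trace over $X$, let $x\in X$, and put $X'=X\setminus\{x\}$. If $u(x)$ is defined and differs from $x$, an \emph{$x$-reduct} of this trace is any trace $(\mu|_{X'},u',H')$ over $X'$ with
\[
u'(y)=\begin{cases}u(x)&\text{if }u(y)=x,\\ u(y)&\text{otherwise,}\end{cases}
\qquad\quad (H\cup\{x\})\cap\val(\mu|_{X'})\subseteq H'.
\]
Other traces have no $x$-reduct.

\begin{lemma}[Hiding]\label{lem:hide}
Let $g$ have type $\tau=(X,A,T)$, and let $x\in A\setminus S$. Then $\nu x.g$ has the type $\nu x.\tau:=(X',A\setminus\{x\},T')$, where $T'$ is the closure under $X'$-renamings of the set of $x$-reducts of members of $T$.
\end{lemma}
\begin{proof}
Condition (R1) is the same for $g$ and $\nu x.g$. Condition (R2) holds for $\nu x.g$ iff it holds for $g$ and the path from $x$ reaches a port other than $x$. So the runs on $\nu x.g$ are the runs on $g$ for which $\hat f(x)$ is defined and differs from $x$. Once $x$ is hidden, a path that used to stop at $x$ continues to $\hat f(x)$. Hence the traces of runs on $\nu x.g$ are exactly the $x$-reducts of traces of runs on $g$. The claim follows, because every $X$-renaming is an $X'$-renaming and commutes with taking $x$-reducts.
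\end{proof}

\subsection{Abstract Heaps and Refinement}

Let $\mathcal C$ be the set of types of chunks. Each has the form $(S,A,T)$ with $A\neq\emptyset$. An \emph{abstract heap} is a subset $\fa\subseteq\mathcal C$ whose members have pairwise disjoint sets $A$, so $|\fa|\le|S|$. Two abstract heaps are \emph{disjoint} if every set $A$ of one is disjoint from every set $A$ of the other. We then write $\uplus$ for their union.

We define $\fa\models\psi$ by the clauses of Section~\ref{sec:logic}, with abstract heaps in place of heaps, except for calls. For a call $c$, we let $\fa\models c$ iff $\fa\neq\emptyset$ and the $\oplus$-sum of its members passes the test of Lemma~\ref{lem:calls}.

For a tame heap $h$, let $\alpha(h)$ be the set of types of its chunks. It is well defined by Lemma~\ref{lem:unique}. It is an abstract heap, and distinct chunks of $h$ have distinct types, because their sets $A$ are disjoint and nonempty. The map $\alpha$ has three properties.
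\begin{enumerate}
\item[(P1)] If $h_1,h_2$ are tame and disjoint, then $\alpha(h_1\uplus h_2)=\alpha(h_1)\uplus\alpha(h_2)$.
\item[(P2)] If $\alpha(h)=\fa_1\uplus\fa_2$, then $h=h_1\uplus h_2$ for tame heaps $h_i$ with $\alpha(h_i)=\fa_i$.
\item[(P3)] If $\fa$ is disjoint from $\alpha(h)$, then $\fa=\alpha(h_0)$ for some tame $h_0$ disjoint from $h$.
\end{enumerate}
Property (P1) follows from Lemma~\ref{lem:unique}. For (P2), distribute the chunks of $h$ according to their types. For (P3), choose a chunk of each type in $\fa$ and move its hidden locations to fresh ones. The result is a chunk of the same type, since $S$-renamings map blocks to blocks.

\begin{theorem}[Refinement]\label{thm:refine}
For every tame heap $h$ and every subformula $\psi\in\GSL$ of $\phi$, we have $h\models\psi$ iff $\alpha(h)\models\psi$. In particular, $\phi$ has a model iff some abstract heap satisfies $\phi$.
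\end{theorem}
\begin{proof}
We use induction on $\psi$. For $\emp$, equalities and disequalities, note that $h=\emptyset$ iff $\alpha(h)=\emptyset$. The Boolean cases are immediate.

Let $\psi$ be a call. The empty heap does not satisfy it, by progress. If $h\neq\emptyset$, gluing the chunks of $h$ gives an open heap with ports $S$. Its type is the $\oplus$-sum of $\alpha(h)$ by Lemma~\ref{lem:glue}, and Lemma~\ref{lem:calls} applies.

Let $\psi=\psi_1*\psi_2$. If $h=h_1\uplus h_2$ with $h_i\models\psi_i$, then the $h_i$ are tame by Lemma~\ref{lem:tame}. So $\alpha(h)\models\psi$ by (P1) and induction. The converse follows from (P2) and induction.

Finally, consider $\psi_1\wand\psi_2$ and $\psi_1\sept\psi_2$. Both quantify over the models $h_0$ of $\psi_1$ that are disjoint from $h$, and these are tame by Lemma~\ref{lem:tame}. By (P1), (P3) and induction, their images $\alpha(h_0)$ are exactly the abstract heaps that satisfy $\psi_1$ and are disjoint from $\alpha(h)$. By (P1) and induction, $h\uplus h_0\models\psi_2$ iff $\alpha(h)\uplus\alpha(h_0)\models\psi_2$. So $h$ and $\alpha(h)$ agree on both formulas.

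For the last claim, every model of $\phi$ is tame, and $\alpha$ is surjective by (P3) with $h=\emptyset$.
\end{proof}

\section{An Algorithm for Computing Types}\label{sec:algorithm}

\subsection{Computing the Types of Chunks}

Let $K$ consist of $S$ and $n$ unnamed locations, so that $|K|=k$. Let $\mathcal T$ be the least set that contains the types of the blocks (B1) with ports in $K$ and is closed under two operations:
\begin{itemize}
\item $\tau_1\oplus\tau_2$, for $\tau_i=(X_i,A_i,T_i)$ with $A_1\cap A_2=\emptyset$ and $X_1\cap X_2\neq S$;
\item $\nu x.\tau$, for $\tau=(X,A,T)$ and $x\in A\setminus S$.
\end{itemize}

\begin{lemma}[Correctness]\label{lem:correct}
$\mathcal T$ is the set of types of blocks with ports in $K$. Hence $\mathcal C$ consists of the members $(X,A,T)$ of $\mathcal T$ with $X=S$ and $A\neq\emptyset$.
\end{lemma}
\begin{proof}
Two blocks with $A_1\cap A_2=\emptyset$ become compatible when their hidden locations are moved to fresh ones. So by Lemmas~\ref{lem:glue} and~\ref{lem:hide}, every member of $\mathcal T$ is the type of a block with ports in $K$.

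For the converse, use induction on the number of steps in the construction of the block. Case (B1) is immediate, and (B2) follows from Lemma~\ref{lem:glue}. Consider a block $\nu x.g$ with ports $X'\subseteq K$. Since $g$ has at most $k$ ports, there is a location $z\in K\setminus X'$. Swapping $x$ and $z$ turns $g$ into a block $g'$ with ports in $K$ and a construction of the same length. Moreover, $\nu z.g'$ is a copy of $\nu x.g$. Its type is in $\mathcal T$ by induction and Lemma~\ref{lem:hide}.
\end{proof}

\begin{lemma}[Complexity]\label{lem:complexity}
$\mathcal T$ has at most $\bound$ members and can be computed in time $\bound$.
\end{lemma}
\begin{proof}
A trace over $X\subseteq K$ mentions at most $kn$ values. Let $N$ consist of $K$, $kn$ further locations and $kn$ further non-locations. Call a trace \emph{small} if its values lie in $N$. Every trace over $X$ can be made small by an $X$-renaming. So a type $(X,A,T)$ is determined by $X$, $A$ and the small traces in $T$, and we store only these. Counting the choices of $X$, $\mu$, $u$ and $H$, the number of small traces is at most
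\[
M=2^k\cdot\bigl(n|N|^n\bigr)^k\cdot(k+1)^k\cdot2^{|N|}=2^{O(n^2\log n)}.
\]
Hence $|\mathcal T|\le3^k\,2^M$. Each operation on stored types takes time $2^{O(n^2\log n)}$:
\begin{itemize}
\item \emph{Cells.} Nothing is hidden, so $(\mu,u,H)$ is in $T$ iff $(\mu,u)$ is a run. To test (R1), try every rule and every assignment of its variables to elements of $N$ or to $n$ further values. This suffices because instances only test values for equality.
\item \emph{Gluing.} In Lemma~\ref{lem:glue}, the two witnesses for a small trace are small, so we can try all pairs of stored traces.
\item \emph{Hiding.} Since $X$-renamings commute with reducts, a small trace is in $T'$ iff it is the image, under an $X'$-renaming, of an $x$-reduct of a stored trace. The renaming can be taken to permute $N$, and $|N|!=2^{O(n^2\log n)}$.
\end{itemize}
There are $2^{O(n\log n)}$ initial cells. Applying the operations until no new type appears takes a further number of operations polynomial in $|\mathcal T|$ and $k$.
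\end{proof}

\subsection{Deciding Satisfiability and Entailment}

We can now prove the main theorem of~\cite{MPZ23}.

\begin{theorem}[Decidability of $\GSL$]\label{thm:main}
Let $\Phi$ satisfy progress, connectivity and establishment, let $\phi\in\GSL$, and let $n=|\Phi|+|\phi|$. Satisfiability of $\phi$ is decidable in time $\bound$.
\end{theorem}
\begin{proof}
For each of the $2^{O(n\log n)}$ stacks of Section~\ref{sec:assumptions}, compute $\mathcal C$ using Lemmas~\ref{lem:correct} and~\ref{lem:complexity}. List the abstract heaps; there are at most $(|\mathcal C|+1)^{|S|}=\bound$ of them. Evaluate the subformulas of $\phi$ on all abstract heaps, from the atoms upwards.

Evaluating a call on an abstract heap takes fewer than $|S|$ gluings and one scan of the stored traces. The small traces suffice here, because the test of Lemma~\ref{lem:calls} is invariant under $S$-renamings. Each connective takes one pass over the pairs of abstract heaps. Accept iff, for some stack, some abstract heap satisfies $\phi$. This is correct by Theorem~\ref{thm:refine}, and the total time is $\bound$.
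\end{proof}

\begin{corollary}[Decidability of entailment]
For $\phi,\psi\in\GSL$, and in particular for quantifier-free symbolic heaps, whether $\phi$ entails $\psi$ is decidable in time $\bound$, where $n=|\Phi|+|\phi|+|\psi|$. The problem is \textsc{2ExpTime}-complete.
\end{corollary}
\begin{proof}
The entailment holds iff the $\GSL$ formula $\phi\wedge\neg\psi$ is unsatisfiable. For hardness we cite~\cite{EIP20}: entailment between two predicate atoms is \textsc{2ExpTime}-hard for SIDs satisfying progress, connectivity and establishment.
\end{proof}

\section{Conclusion}

We have derived the doubly exponential bound for $\GSL$ from a decomposition into chunks and two operations on tables of labels. Each hypothesis has one role. Progress and connectivity make a derivation a spanning tree whose edges are pointers, so that runs can be cut and glued at ports. Establishment bounds the number of ports. The guards ensure that every heap introduced by a separating connective is tame. They cannot be dropped: Matheja, Pagel and Zuleger~\cite{MPZ23} show that satisfiability becomes undecidable if negation, the magic wand or septraction is left unguarded.

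\begin{thebibliography}{99}\small

\bibitem{AGHKO14} T.~Antonopoulos, N.~Gorogiannis, C.~Haase, M.~Kanovich and J.~Ouaknine. Foundations for decision problems in separation logic with general inductive predicates. In \emph{FoSSaCS}, 411--425, 2014.

\bibitem{BKL14} M.~Boja\'nczyk, B.~Klin and S.~Lasota. Automata theory in nominal sets. \emph{Logical Methods in Computer Science} 10(3), 2014.

\bibitem{Cou90} B.~Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. \emph{Information and Computation} 85(1):12--75, 1990.

\bibitem{DRVZ24} T.~Dac\'ik, A.~Rogalewicz, T.~Vojnar and F.~Zuleger. Deciding Boolean separation logic via small models. In \emph{TACAS}, 188--206, 2024.

\bibitem{EIP20} M.~Echenim, R.~Iosif and N.~Peltier. Entailment checking in separation logic with inductive definitions is 2-EXPTIME hard. In \emph{LPAR}, 191--211, 2020. arXiv:2004.07578.

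\bibitem{EIP21} M.~Echenim, R.~Iosif and N.~Peltier. Decidable entailments in separation logic with inductive definitions: beyond establishment. In \emph{CSL}, 2021. arXiv:2007.00502.

\bibitem{EP22} M.~Echenim and N.~Peltier. A proof procedure for separation logic with inductive definitions and theory reasoning. arXiv:2201.13227, 2022.

\bibitem{IRS13} R.~Iosif, A.~Rogalewicz and J.~\v{S}im\'a\v{c}ek. The tree width of separation logic with recursive definitions. In \emph{CADE-24}, 21--38, 2013.

\bibitem{IO01} S.~Ishtiaq and P.~O'Hearn. BI as an assertion language for mutable data structures. In \emph{POPL}, 14--26, 2001.

\bibitem{KMZ19} J.~Katelaan, C.~Matheja and F.~Zuleger. Effective entailment checking for separation logic with inductive definitions. In \emph{TACAS}, 319--336, 2019.

\bibitem{KZ20} J.~Katelaan and F.~Zuleger. Beyond symbolic heaps: deciding separation logic with inductive definitions. In \emph{LPAR}, 390--408, 2020.

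\bibitem{MPZ23} C.~Matheja, J.~Pagel and F.~Zuleger. A decision procedure for guarded separation logic: complete entailment checking for separation logic with inductive definitions. \emph{ACM Transactions on Computational Logic} 24(1):1--76, 2023. arXiv:2002.01202.

\bibitem{PZ21} J.~Pagel and F.~Zuleger. Strong-separation logic. In \emph{ESOP}, 2021. arXiv:2001.06235.

\bibitem{Rey02} J.~C.~Reynolds. Separation logic: a logic for shared mutable data structures. In \emph{LICS}, 55--74, 2002.

\end{thebibliography}

\end{document}
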